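\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\res}{{\restriction}}

\begin{document}
\title{Strong germs, stability and the order property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Adler, Casanovas and
Pillay~\cite{ACP}, valid in any theory. One says that definable functions on a
generically stable type have strong germs. The other says that a stable type
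which does not fork over $A$ has stable restriction to $A$. Both follow in a few
lines from one elementary lemma on sequences without the order property, and so
does the equivalence of forking and dividing proved in~\cite{ACP}. No use is
made of symmetry, stationarity, algebraic closure or Lascar strong types.
\end{abstract}

\section{Types and sequences without the order property}

Throughout, $T$ is a complete $L$-theory with monster model $\C$, and imaginary
elements are allowed. Parameter sets and sequences are small, and a global type
is a complete type over $\C$. We write $a\equiv_A b$ for $\tp(a/A)=\tp(b/A)$,
and $a_{>i}$ for the tail $(a_j:j>i)$ of a sequence. An $A$-conjugate is an
image under $\mathrm{Aut}(\C/A)$. Apart from compactness and Ramsey's theorem,
we need only the following textbook properties of forking and dividing,
see~\cite[Section~7.1]{TZ}. They play no part in the proof of the theorem on
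germs.

\begin{fact}\label{dividing}
\begin{enumerate}
\item A type which does not fork over $A$ does not divide over $A$, and has a
global extension which does not fork over $A$. An $A$-invariant global type does
not fork over $A$.
\item If $\tp(c/Aa)$ does not divide over $A$, then every infinite
$A$-indiscernible sequence beginning with $a$ has an $Aa$-conjugate which is
$Ac$-indiscernible.
\item (Left transitivity.) If $\tp(c/Aa)$ does not divide over $A$ and
$\tp(d/Aac)$ does not divide over $Ac$, then $\tp(cd/Aa)$ does not divide
over~$A$.
\end{enumerate}
\end{fact}

\subsection*{Stable types}

\begin{defi}
A formula $\varphi(x,y)\in L$ has the \emph{order property on} a sequence
$(a_i:i<\omega)$ if there are tuples $b_k$, $k<\omega$, such that
$\models\varphi(a_i,b_k)\Leftrightarrow i<k$. The sequence is \emph{order-free}
if no formula has the order property on it. A formula has the order property on
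a partial type $\pi(x)$ if it has it on some sequence of realizations of $\pi$.
If no formula does, $\pi$ is \emph{stable}.
\end{defi}

This is one of the standard equivalent definitions of a stable type. Another is
that all its complete extensions are definable; see~\cite[Remark~1.2]{ACP}.

\begin{remark}\label{compact}
\begin{enumerate}
\item If $\varphi$ has the order property on $p\in S(A)$, it has it on an
$A$-indiscernible sequence of realizations of $p$. To see this, apply Ramsey's
theorem and compactness to the pairs $(a_i,b_i)$.
\item If $p\in S(B)$ is stable and $\varphi\in L$, then by compactness $p$
contains a formula $\psi(x,b)$ on which $\varphi$ does not have the order
property.
\end{enumerate}
\end{remark}

All the results of Section~2 rest on the next lemma. The sequence in it need not
be indiscernible or independent, and $A$ is arbitrary.

\begin{lemma}\label{key}
Let $(a_i:i<\omega)$ be order-free, let $\psi(x,z)\in L$, and suppose that
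$\models\psi(a_i,b)$ for all $i$. Then for any set $A$ there are $i<\omega$ and
$b'\equiv_A b$ such that
\[ \tp(a_i/Aa_{>i})\vdash\psi(x,b'). \]
\end{lemma}

\begin{proof}
Suppose not. Given $i$ and $b'\equiv_A b$, some realization $a$ of
$\tp(a_i/Aa_{>i})$ then satisfies $\neg\psi(a,b')$. An automorphism over
$Aa_{>i}$ taking $a$ to $a_i$ takes $b'$ to some $b''\equiv_A b$ with
$\models\neg\psi(a_i,b'')$. So, by changing the parameter, we can make $\psi$
false at $a_i$ without changing its truth value at any later term.

Fix $k$. Start from $b$ and do this for $i=k-1,k-2,\dots,0$ in turn. The result
is a tuple $b_k$ with $\models\neg\psi(a_i,b_k)\Leftrightarrow i<k$. Hence
$\neg\psi$ has the order property on the sequence, a contradiction.
\end{proof}

\subsection*{Generically stable types}

Let $\p$ be an $A$-invariant global type and let $B\supseteq A$. A sequence
$(a_i:i<\alpha)$ is a \emph{Morley sequence} of $\p$ over $B$ if
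$a_i\models\p\res Ba_{<i}$ for all $i$. Its type over $B$ depends only on $\p$
and $\alpha$. For $\alpha=n$ this type is $\p^{(n)}\res B$, where $\p^{(n)}$ is
again an $A$-invariant global type. The following notion is taken
from~\cite{PT}.

\begin{defi}
A global type $\p$ is \emph{generically stable over $A$} if it is $A$-invariant
and, on each Morley sequence of $\p$ over $A$ of any infinite ordinal length,
each formula with parameters in $\C$ holds of finitely many or of cofinitely
many terms.
\end{defi}

The next lemma is well known (see~\cite{PT,CG}). We include a proof to keep the
paper self-contained.

\begin{lemma}\label{gs}
Let $\p$ be generically stable over $A$, and let $I=(a_i:i<\omega)$ be a Morley
sequence of $\p$ over $A$.
\begin{enumerate}
\item $I$ is order-free.
\item Each formula in $\p$ holds of cofinitely many $a_i$, and $\p$ is definable
over~$A$.
\item If $\p$ is $B$-invariant, then it is generically stable over $B$.
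\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $\varphi$ has the order property on $I$. By compactness, some
instance of $\varphi$ holds of exactly the first $\omega$ terms of a Morley
sequence of length $\omega+\omega$. This contradicts the definition.

2. If $\varphi(x,b)\in\p$, continue $I$ by an infinite Morley sequence over
$AIb$. All the new terms satisfy $\varphi(x,b)$, hence so do cofinitely many of
the old ones. It follows that $\varphi(x,b)\in\p$ if and only if $\varphi(x,b)$
holds throughout some infinite Morley sequence over $A$. This condition on $b$
is type-definable over $A$. So is its negation, by the same argument for
$\neg\varphi$. It is therefore definable over $A$.

3. A Morley sequence over $B$ is $B$-conjugate to one over $AB$, and the
finite-or-cofinite property is preserved by automorphisms.
\end{proof}

\section{Main results}

\subsection*{Strong germs}

Strong germs were obtained for stably dominated types by Haskell, Hrushovski and
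Macpherson~\cite[Theorem~6.3]{HHM}, and for all generically stable types
in~\cite[Theorem~2.2]{ACP}. The latter proof first shows that the value of the
function is algebraic over the argument, the germ and finitely many terms of a
Morley sequence. It removes those terms by total indiscernibility and a dividing
argument, and then passes from $\acl$ to $\dcl$ by uniqueness of nonforking
extensions. We keep from~\cite{ACP} the idea of working with the type of the
graph of the function, and replace these three steps by Lemma~\ref{cover}.

Let $\p(x)$ be a global type definable over $A$, and let $f_z$ be a uniformly
$\emptyset$-definable family of partial functions. We say that $f_c$ is
\emph{defined on $\p$} if $\p$ contains the formula defining its domain. Among
such parameters $c$, the condition ``$f_c(x)=f_{c'}(x)$ belongs to $\p$'' is an
$A$-definable equivalence relation. The \emph{germ} of $f_c$ on $\p$ is the code
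$e\in\dcl(Ac)$ of the class of $c$. It is \emph{strong over $A$} if
$f_c(a)\in\dcl(Aea)$ for $a\models\p\res Ac$. Equivalently, some $Ae$-definable
function agrees with $f_c$ on $\p$.

\begin{lemma}\label{cover}
Let $\q$ be generically stable over $A$, let $\psi(x,b)\in\q$, and let $D$ be a
set of realizations of $\q\res A$. Then there is $b'\equiv_A b$ such that
$\models\psi(d,b')$ for all $d\in D$.
\end{lemma}

\begin{proof}
Take a Morley sequence $(a_i:i<\omega)$ of $\q$ over $AbD$. It is order-free by
Lemma~\ref{gs}.1, so Lemma~\ref{key} gives $i$ and $b'\equiv_A b$ with
$\tp(a_i/Aa_{>i})\vdash\psi(x,b')$. Let $d\in D$. Then $d\equiv_A a_i$, and for
every $n$ the tuple $(a_{i+1},\dots,a_{i+n})$ realizes the $A$-invariant type
$\q^{(n)}$ over $Aa_id$. Hence $d\equiv_{Aa_{>i}}a_i$, and so
$\models\psi(d,b')$.
\end{proof}

\begin{theorem}\label{germs}
If $\p$ is generically stable over $A$ and $f_c$ is a definable function defined
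on $\p$, then the germ $e$ of $f_c$ on $\p$ is strong over $A$.
\end{theorem}

\begin{proof}
Consider the global type $\q(x,y)=\{\theta(x,y):\theta(x,f_c(x))\in\p\}$. It is
$Ac$-invariant, and its Morley sequences over $Ac$ have the form
$(a_i,f_c(a_i))_i$ with $(a_i)_i$ a Morley sequence of $\p$. So $\q$ is
generically stable over $Ac$. An automorphism over $Ae$ fixes $\p$ and sends
$f_c$ to a function agreeing with $f_c$ on $\p$, so it fixes $\q$. By
Lemma~\ref{gs}.3, $\q$ is generically stable over $Ae$.

Let $a\models\p\res Ac$, let $u=f_c(a)$, and let $u'\equiv_{Aea}u$. Both $(a,u)$
and $(a,u')$ realize $\q\res Ae$. Apply Lemma~\ref{cover} over $Ae$ to these two
pairs and the formula $y=f_c(x)$. It gives $c'$ with $u=f_{c'}(a)=u'$. Thus
$u\in\dcl(Aea)$.
\end{proof}

\subsection*{Forking, dividing, and restrictions of stable types}

The next two statements are Lemma~2.3 and Proposition~2.4 of~\cite{ACP}, the
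second without its hypothesis on the powers of $\p$. Neither is needed for
Theorem~\ref{stable}. The choice of indiscernible sequence in the first proof
follows~\cite{ACP}.

\begin{prop}\label{forking}
Suppose that $\p^{(n)}$ is generically stable over $A$ for all $n\geq1$. For a
formula $\varphi(x,m)$, put $\pi=(\p\res A)\cup\{\varphi(x,m)\}$. Then the
following conditions are equivalent:
\begin{enumerate}
\item $\varphi(x,m)\in\p$;
\item $\pi$ does not fork over $A$;
\item $\pi$ does not divide over $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Fact~\ref{dividing}.1 gives $1\Rightarrow2\Rightarrow3$. Suppose
$\neg\varphi(x,m)\in\p$, and apply Lemma~\ref{key} to this formula and a Morley
sequence $(a_i:i<\omega)$ of $\p$ over $Am$. By compactness we get
$m'\equiv_A m$, a tuple $s=(a_{i+1},\dots,a_{i+n})$ with $n\geq1$, and a formula
$\chi(x,z)\in L(A)$ such that
\[ \models\chi(a_i,s)\qquad\text{and}\qquad
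   \chi(x,s)\vdash\neg\varphi(x,m'). \]
Then $\chi(a_i,z)\in\p^{(n)}$. By invariance, $\chi(a,z)\in\p^{(n)}$ for every
$a\models\p\res A$.

Take a Morley sequence $(s_k:k<\omega)$ of $\p^{(n)}$ over $A$, and tuples $m_k$
with $s_km_k\equiv_A sm'$. By Ramsey's theorem and compactness, we can choose
them so that $(s_km_k:k<\omega)$ is $A$-indiscernible. If $a\models\p\res A$,
then $\models\chi(a,s_k)$ for some $k$ by Lemma~\ref{gs}.2, and so
$\models\neg\varphi(a,m_k)$. Hence $(\p\res A)\cup\{\varphi(x,m_k):k<\omega\}$
is inconsistent, and $\pi$ divides over~$A$.
\end{proof}

Conant, Gannon and Hanson have recently shown that Morley products of
generically stable types are generically stable~\cite[Theorem~1.2 and
Section~5]{CGH}. By their theorem and Lemma~\ref{gs}.3, the hypothesis of
Proposition~\ref{forking} holds as soon as $\p$ is generically stable over $A$.
We do not use this.

\begin{cor}\label{move}
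Let $\p$ be generically stable over $A$ and let $B\supseteq A$. Every family of
realizations of $\p\res A$ has an $A$-conjugate consisting of realizations of
$\p\res B$.
\end{cor}

\begin{proof}
Given $\psi(x,b)\in\p\res B$, take $b'$ as in Lemma~\ref{cover}. An automorphism
over $A$ sending $b'$ to $b$ moves the whole family into $\psi(x,b)$. Now use
compactness.
\end{proof}

Lemma~\ref{cover} and Corollary~\ref{move} can also be deduced from the
amalgamation of generically stable partial types due to Kaplan, Ramsey and
Simon~\cite[Lemma~1.8 and Corollary~1.9]{KRS}.

\begin{theorem}\label{stable}
If $p\in S(B)$ is stable and does not fork over $A\subseteq B$, then $p\res A$
is stable.
\end{theorem}

\begin{proof}
Let $\p$ be a global extension of $p$ which does not fork over $A$, and choose
$a_j\models\p\res Ba_{<j}$ for $j<\omega$. This sequence is order-free, since
its terms realize $p$. For $i<j$, the type $\tp(a_j/Aa_i\dots a_{j-1})$ does not
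divide over $A$, hence does not divide over $Aa_{i+1}\dots a_{j-1}$. By left
transitivity and induction on $j$, the type $\tp(a_{>i}/Aa_i)$ does not divide
over $A$.

Suppose that $\varphi$ has the order property on $p\res A$. By
Remark~\ref{compact}, it has it on an $A$-indiscernible sequence $J$ of
realizations of $p\res A$, but not on some formula $\psi(x,b)\in p$.
Lemma~\ref{key} gives $i$ and $b'\equiv_A b$ with
$\tp(a_i/Aa_{>i})\vdash\psi(x,b')$. Replacing $J$ by an $A$-conjugate, we may
assume that it begins with $a_i$. By Fact~\ref{dividing}.2 we may also assume
that it is $Aa_{>i}$-indiscernible. Then every term of $J$ realizes
$\tp(a_i/Aa_{>i})$, and so satisfies $\psi(x,b')$. Thus $\varphi$ has the order
property on $\psi(x,b')$, and hence on its conjugate $\psi(x,b)$, a
contradiction.
\end{proof}

Theorem~\ref{stable} answers a question of Hasson and Onshuus~\cite{HO} and was
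first proved in~\cite[Corollary~2.5]{ACP}. That proof shows that $\p$ and its
powers are generically stable over $\acl^{\mathrm{eq}}(A)$, and then goes
through Proposition~\ref{forking} and Corollary~\ref{move}.

The closest earlier work is that of Estevan and Kaplan~\cite{EK}, who gave a
more direct proof without generically stable types. Their tools are the Lascar
invariance of nonforking NIP types and the indiscernible Morley sequences which
this invariance provides. (Our comparison is with the method they describe and
with their preparatory lemmas; it is not line by line.) The argument above needs
neither tool. It uses nonforking only to produce realizations $a_j$ of $p$ such
that $\tp(a_j/Aa_{<j})$ does not divide over $A$, so the theorem holds whenever
such a sequence exists. Moving a witness of instability by
Fact~\ref{dividing}.2 is a device also used in~\cite[Section~3.1]{EK}.

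Lemma~\ref{key} has antecedents too. Building a Morley sequence outside a given
formula for as long as possible is an idea of~\cite[Lemmas~2.1 and~2.3]{ACP},
and it yields the $p$-bases of Simon and Vicar\'{\i}a~\cite[Lemma~2.6]{SV}.
Adding a term at the beginning of a Morley sequence occurs in~\cite{EK}
and~\cite{KRS}. Lemma~\ref{key} works from right to left along a fixed sequence
and changes only the parameter. This is why it applies to arbitrary sequences,
and why neither theorem requires symmetry.

\end{document}
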